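# Single-Loop and Composite-Loop Holonomic Gates that Detect Time-Dependent Coupling Errors to Any Order in a Decoherence-Free Subspace

Claude

*Autonomous unpublished manuscript*

## Abstract

Composite holonomic gates are designed for coupling errors that stay constant during the gate. Here we construct universal nonadiabatic holonomic gates for errors that differ from bond to bond and vary arbitrarily in time. The gates use only two-body Heisenberg exchange and remain in a subspace that is decoherence-free for all collective noise, with an encoding rate tending to one. Auxiliary singlets, checked at the end, herald success with probability $1-O(\epsilon^2)$, where $\epsilon$ is the relative coupling error. A single loop has accepted infidelity at most $77\epsilon^4$. For every $r$, a composite loop of polynomially many pulses in $r$ has accepted infidelity $O(\epsilon^{2r})$. We also prove that the check is necessary, that at least $r$ pulses are needed, and that no single-excitation XY scheme can protect a Hadamard gate against these errors even at first order.

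## I. Introduction

A quantum gate is disturbed both by its environment and by its own controls. Holonomic gates [1], including their fast nonadiabatic form [2], address the second problem, and decoherence-free subspaces (DFSs) address the first. Nonadiabatic holonomic quantum computation (NHQC) in a DFS combines the two [3].

Zhu *et al.* [4] realized single-loop and composite NHQC with two-body XY couplings. Their scheme uses three spins per logical qubit, protects against collective dephasing, and treats a static error common to both couplings. Holonomic schemes for general collective noise have used four-body interactions [5], and two-body schemes of high rate have relied on dynamical decoupling [6]. Better composite loops [7,8] and composite pulses of arbitrary order [9] cancel errors between different parts of a sequence, so they require those errors to be correlated. Measurements offer another route. They can herald amplitude errors of atomic gates [10] and mitigate systematic errors of holonomic gates [11]. For exchange-only qubits, Heinz *et al.* [12] recently obtained error-detecting $\pi$ rotations about the exchange axes. These are spin permutations and are not universal.

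Here we require every bond to satisfy the parallel-transport condition separately. Our main result is a composite loop with this property that implements the very pulse from which it is built. Nesting it suppresses the undetected error to any order. No correlation between errors is assumed, and the data need no encoding beyond the DFS. To our knowledge, this is the first such result for holonomic gates. The scheme also extends the protection of Ref. [4] to all collective noise and raises the rate from $1/3$ toward one.

We assume ideal preparation and checking of singlets, and that idle couplings are off. The single loop works on a chain. The composite loop couples arbitrary pairs and has large constants, which we have not optimized. All results are analytical.

## II. Single-loop and composite NHQC in the singlet DFS

We consider spins $1/2$ with the Hamiltonian

$$
H(t)=\sum_{i<j}J_{ij}(t)\,\mathbf S_i\cdot\mathbf S_j,\qquad J_{ij}\ge0 . \tag{1}
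$$

Let $\Pi_{ij}=\frac14-\mathbf S_i\cdot\mathbf S_j$ be the singlet projector. Up to a phase, a pulse of area $\theta$ on one bond gives $P_{ij}(\theta)=e^{i\theta\Pi_{ij}}$. The pulse $P_{ij}(\pi)$ is the swap, and the inverse of $P_{ij}(\theta)$ is $P_{ij}(2\pi-\theta)$.

We call an operator *invariant* if it commutes with global rotations. By Schur's lemma, an invariant operator on one spin is a scalar, and one on two spins is a combination of $1$ and $\Pi$.

The logical space is the total-spin-zero subspace of $n$ data spins, with $n\ge4$ even. Auxiliary spins start in singlet pairs. For any couplings, the total spin then remains zero, so every collective interaction $\mathbf B\cdot\sum_i\mathbf S_i$ with a bath annihilates the state.

Let the isometry $V_0$ append the auxiliary state, and put $V(t)=U(t)V_0$. Up to a global phase, a gate $G$ is holonomic if $V(\tau)=V_0G$ and $V^\dagger HV$ is a scalar at all times [2]. We impose the stronger *bondwise* condition

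$$
V^\dagger(t)\,\mathbf S_i\cdot\mathbf S_j\,V(t)=c_{ij}(t)\,\mathbb 1
\quad\text{whenever }J_{ij}(t)\neq0 . \tag{2}
$$

To see its meaning, replace $J_{ij}$ by $[1+\epsilon_{ij}(t)]J_{ij}$, with arbitrary $|\epsilon_{ij}(t)|\le\epsilon$. We accept the gate if every auxiliary pair ends in its singlet. The accepted operator is

$$
K=V_0^\dagger U_\epsilon(\tau)V_0
=G\Big[\mathbb 1-i\sum_{i<j}\int_0^\tau\!\epsilon_{ij}J_{ij}\,V^\dagger\,\mathbf S_i\cdot\mathbf S_j\,V\,dt+O(\epsilon^2)\Big]. \tag{3}
$$

The first-order term is a global phase for all errors exactly when Eq. (2) holds at almost all times. Equation (2) is the Knill–Laflamme detection condition for each active bond. The general link between such conditions and geometric transport is discussed in Ref. [13].

### A. Universal single-loop gates

Take data spins $1,2$, one auxiliary singlet $(a,b)$, and

$$
H=J(\mathbf S_1+\mathbf S_2)\cdot\mathbf S_a+J'\big(\mathbf S_a\cdot\mathbf S_b+\tfrac34\big). \tag{4}
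$$

We write $S$ and $T$ for the singlet and triplet of a pair, and $TT_s$ for two triplets with total spin $s$. The Hamiltonian conserves $\Pi_{12}$ and annihilates $SS$. It couples $TS$ only to $TT_1$, through the matrix

$$
\begin{pmatrix}0&J/\sqrt2\\ J/\sqrt2&\Delta\end{pmatrix},\qquad \Delta=J'-\frac J2 .
$$

Put $\Omega=\sqrt{\Delta^2+2J^2}$. At $\tau=2\pi/\Omega$ the evolution is cyclic, with

$$
G=e^{-i\gamma}P_{12}(\gamma),\qquad \gamma=\pi(1+\Delta/\Omega). \tag{5}
$$

Since $H$ is constant and $V_0^\dagger HV_0=0$, this is a holonomy, of the single-shot type [14]. One loop gives any $\gamma\in[2\pi/3,2\pi)$, and two loops give any angle.

For $J'=0$ we obtain $\gamma=2\pi/3$ and $\tau=4\pi/(3J)$. This pulse is the mediated gate of Fei *et al.* [15]. We observe that it is a bondwise holonomy when the mediator belongs to a singlet. Indeed, $V^\dagger\mathbf S_1\cdot\mathbf S_aV$ is an invariant operator on spins $1,2$, so it commutes with their swap. The swap also commutes with $H$, and hence

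$$
V^\dagger\mathbf S_1\cdot\mathbf S_aV=V^\dagger\mathbf S_2\cdot\mathbf S_aV=\frac{V^\dagger HV}{2J}=0 . \tag{6}
$$

A swap between a data spin and one spin of the auxiliary singlet also obeys Eq. (2), because the compressed generator vanishes initially and is conserved. Such swaps place $a$ between any two neighboring data spins of a chain.

Appendix B shows that the nearest-neighbor gates $P(2\pi/3)$ are universal on the whole logical space, as are the gates $P(\pi/4)$. Its dimension is

$$
d_n=\frac{1}{n/2+1}\binom{n}{n/2},\qquad \log_2d_n=n-\tfrac32\log_2n+O(1).
$$

Since $d_{n+2}<4d_n$, the auxiliary pair costs fewer than two logical qubits. Thus bondwise NHQC attains the asymptotically unit rate known for dynamical exchange gates [16].

### B. A self-similar composite loop

The loop above drives two bonds at once, so it cannot be substituted into itself. We now build $P_{12}(\pi/4)$ from single-bond pulses $P(\pi/4)$, each of which obeys Eq. (2). The idea is to superpose routes that give the same gate but opposite sensitivities to each pulse.

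Appendix A constructs two operations exactly from such pulses, up to global phases:

- A *splitter* on two pairs maps $TS$ to $(TS+ST)/\sqrt2$, keeping the triplet's spin state, and fixes $SS$.
- A *controlled swap* exchanges two spins if a control pair is a triplet. It uses one work singlet, which it restores.

We also need a spin of negative polarization. For a spin $z$ and a singlet $(u,v)$, define

$$
W=P_{zv}(3\pi/2)\,P_{zu}(\pi/2).
$$

Let $z$ start up. The amplitudes of the single down spin on $(z,u,v)$ are initially $(0,1,-1)/\sqrt2$. After $W$, the amplitude on $z$ is $(-\frac12-i)/\sqrt2$, so the polarization of $z$ is $1-2\cdot\frac58=-\frac14$. By rotational covariance, the isometry $w:|\psi\rangle\mapsto W|\psi\rangle_z|S\rangle_{uv}$ satisfies

$$
w^\dagger\,\mathbf S_z\,w=-\tfrac14\,\mathbf S , \tag{7}
$$

where $\mathbf S$ is the input spin.

The auxiliary system consists of the singlets $(x,y)$, $(u,v)$ and $(z,z')$, the work singlet, and a register of pairs $R_0,\dots,R_{16}$. For now, $R_0R_1$ starts in $|\Theta\rangle=TT_0$ and all other pairs start in singlets. Section III obtains $|\Theta\rangle$ from singlets.

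Fifteen splitters put the register in the state $\frac14\sum_{j=1}^{16}|j\rangle$. In *branch* $j$, the pairs $R_0$ and $R_j$ form $TT_0$ and the other pairs are singlets. Let $F_j(p,q)$ be the swap of $p,q$ controlled by $R_j$, and put $F_\Gamma=\prod_{j\in\Gamma}F_j$.

We then run two rounds. The first has slots $k=1,\dots,8$ and $\Gamma=\{9,10,11,12\}$. The second has slots $k=9,\dots,16$ and $\Gamma=\{1,2,3,4\}$. Each round has three steps, with operations listed in time order:

1. Apply $F_\Gamma(1,z)$, $W$, $F_\Gamma(z,x)$ and $F_\Gamma(2,y)$.
2. For each slot $k$, apply $F_k(1,x)$, $F_k(2,y)$, the *slot pulse* $P_{xy}(\pi/4)$, $F_k(2,y)$ and $F_k(1,x)$.
3. Undo step 1.

Finally, we undo the splitters.

*The evolution is cyclic.* If $j$ is a slot of the round, branch $j$ applies one slot pulse to the data and seven to a singlet. This gives $e^{7\pi i/4}P_{12}(\pi/4)$. In every other branch, all eight slot pulses act on the same two spins, and their product is the identity. Each $j$ is a slot of exactly one round. All branches therefore give the same gate and restore the same auxiliary state.

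*The slot pulses obey Eq. (2).* At slot $k$, the branches contribute to $V^\dagger\mathbf S_x\cdot\mathbf S_yV$ as follows.

| Branches | Number | Content of $(x,y)$ | Contribution |
|---|---|---|---|
| $j=k$ | 1 | both data spins | $\mathbf S_1\cdot\mathbf S_2$ |
| $j\in\Gamma$ | 4 | the spin of Eq. (7) and data spin 2 | $-\frac14\mathbf S_1\cdot\mathbf S_2$ |
| all others | 11 | a singlet | $-\frac34$ |

Earlier slot pulses of the round conserve these contributions, and a gate applied in the first round commutes with $\mathbf S_1\cdot\mathbf S_2$. There are no cross terms, since the register states are orthogonal. Hence

$$
V^\dagger\mathbf S_x\cdot\mathbf S_yV=\tfrac1{16}\Big[\big(1-4\cdot\tfrac14\big)\,\mathbf S_1\cdot\mathbf S_2-\tfrac{33}4\Big]=-\tfrac{33}{64}. \tag{8}
$$

*All other pulses obey Eq. (2).* The splitters act while the register is decoupled from the data, so their generators compress to scalars. Each remaining pulse belongs to a block $F_i(p,q)$, $W$ or $W^{-1}$.

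Between blocks, the state in each branch is a product of two factors. One is an input-dependent state of some *loaded* spins, and the other is a fixed spin-zero state of the rest. Exactly one of the positions $1,z,x$ is loaded, and exactly one of $2,y$. In addition, $u$ and $v$ are loaded between $W$ and $W^{-1}$ in the branches $\Gamma$. Thus, in every branch, the support of a controlled swap contains at most one loaded spin. The same holds for $\{z,u,v\}$ just before $W$ and just after $W^{-1}$.

Conjugate the generator of the pulse to the start of its block, or to the end in the case of $W^{-1}$. This gives an invariant operator $O$ on the support of the block. It acts on at most one register pair. Two different branches differ in two register pairs, so $O$ has no matrix elements between them. Within a branch, averaging $O$ over the unloaded spins leaves an invariant operator on at most one spin, which is a scalar. This proves Eq. (2) for the entire composite loop.

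## III. Realization to arbitrary order

For a single-bond pulse, any time-dependent coupling error amounts to an error in the area. All areas below are at most $2\pi$, so these errors are bounded by $\delta=2\pi\epsilon$.

**Theorem.** *There are constants $\delta_0>0$ and $B$ with the following property. For every integer $r\ge2$, some sequence of $N\le2B\,r^{\log_2B}$ single-bond exchange pulses, acting on two data spins and on auxiliary singlets, satisfies:*

*(a) Without errors, it is a bondwise holonomic loop with gate $P_{12}(\pi/4)$, up to a phase.*

*(b) If every pulse has an arbitrary area error of size at most $\delta\le\delta_0$, the accepted operator is*

$$
K=c\,P_{12}(\pi/4)\,(1+\beta\,\Pi_{12}),\qquad c\ne0,\quad|\beta|\le(\delta/\delta_0)^r . \tag{9}
$$

*In particular, the accepted infidelity is at most $(\delta/\delta_0)^{2r}$ for every input.*

*(c) The rejection probability is at most $(N\delta/2)^2$.*

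Symmetry makes the nesting possible. Whatever errors occur inside a loop, its accepted operator is invariant and acts on two spins. It is therefore a combination of $1$ and $\Pi_{12}$, like a faulty bare pulse. Likewise, an accepted preparation of four spins from singlets has total spin zero, so it is a combination of $|\Theta\rangle$ and $|SS\rangle$.

We define *gates* and *sources* recursively, in the spirit of concatenated error detection [17]. A source outputs $c(|\Theta\rangle+\eta|SS\rangle)$. A *sink* is a source run backward, with each area $\theta$ replaced by $2\pi-\theta$ and with all pairs checked at the end. The adjoint of a faulty sink is a faulty source. A sink therefore acts as $c(\langle\Theta|+\eta\langle SS|)$, with the same bound on $\eta$.

*Level 0.* The gate is the bare pulse $P(\pi/4)$. For the source, consider four spins of total spin zero. On the Bloch sphere of this space, pulses on $(1,2)$, $(2,3)$ and $(1,3)$ rotate about axes $\mathbf n_1,\mathbf n_2,\mathbf n_3$, with $\mathbf n_i\cdot\mathbf n_j=-\frac12$ for $i\ne j$. The states $|SS\rangle$ and $|\Theta\rangle$ lie at $\mathbf n_1$ and $-\mathbf n_1$. A rotation about $\mathbf n_2$ by $\arccos(-\frac13)$ takes $\mathbf n_1$ to a vector with $\mathbf n_3$ component $\frac12$. A rotation about $\mathbf n_3$ then reaches $-\mathbf n_1$. These two pulses are the source.

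*Level-$(k+1)$ gate.* Run the loop of Sec. II B with every pulse replaced by a level-$k$ gate. Supply $|\Theta\rangle$ from a level-$k$ source and remove it with a level-$k$ sink.

*Level-$(k+1)$ source.* Run level-$k$ sources on the pairs $AA'$ and $DD'$, and take another singlet $C$. Exchange the pairs $D$ and $C$ if $A$ is a singlet. This takes two ordinary swaps and two controlled swaps, which we build from level-$(k+1)$ gates. Apply a level-$k$ sink to $DD'$, check $C$, and output $AA'$.

Each component uses its own auxiliary singlets. All checks can thus be postponed to the end, and the complete sequence is one unitary evolution.

Let $x_k$ bound $|\beta|$ and $|\eta|$ at level $k$. Appendix C proves that we can take

$$
x_0=2\delta,\qquad x_{k+1}=C_0x_k^2\quad\text{as long as }C_0x_k\le1, \tag{10}
$$

where $C_0>1$ is a constant. It also shows that each level multiplies the pulse count by at most a constant $B$. With $\delta_0=1/(2C_0)$, we obtain $x_k\le(\delta/\delta_0)^{2^k}$. Choosing $k=\lceil\log_2r\rceil$ gives Eq. (9) and the bound on $N$. The infidelity bound follows because adding a vector of norm $|\beta|$ to a unit vector turns it by an angle whose sine is at most $|\beta|$.

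Without errors, every check succeeds with certainty, by induction on the level. The evolution is therefore cyclic. Since $\beta=O(\delta^2)$, the derivative of $K$ with respect to each pulse area is proportional to the gate. By Eq. (3), this is the bondwise condition, which proves (a).

Finally, each faulty pulse lies within $\delta/2$ of the ideal pulse in norm, up to a phase. The rejected amplitude is thus at most $N\delta/2$, which proves (c).

The number of auxiliary spins depends on $r$ but not on $n$, and accepted singlets can be reused. At every fixed order, the encoding rate still tends to one.

## IV. Robustness and its limits

We first bound the error of the single loop with $J'=0$. The operators $(\mathbf S_1\pm\mathbf S_2)\cdot\mathbf S_a$ have norms $1$ and $\sqrt3/2$. By convexity, the error Hamiltonian has norm at most $J\epsilon$, and its time integral is at most $\xi=4\pi\epsilon/3$. The first Dyson term of $K$ vanishes by Eq. (6), and the remainder has norm at most $\xi^2/2$. For every input and every time dependence,

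$$
p_{\rm reject}\le\xi^2<18\,\epsilon^2,\qquad 1-F_{\rm accepted}\le\xi^4/4<77\,\epsilon^4 . \tag{11}
$$

For comparison, apply opposite static errors $\pm\epsilon$ to the two couplings of the Hadamard gate in Ref. [4]. They tilt its axis by $\sqrt2\,\epsilon$ to leading order, which gives a worst-case infidelity of $2\epsilon^2$. Neither its composite loops nor a leakage check removes this tilt.

For the static common error studied in Ref. [4], our scheme reaches fourth order without any check. Run the loop once with mediator $a$ and once with mediator $b$. Each ideal loop equals $G$ on the full spin space and commutes with both Hamiltonians. The first-order error is therefore proportional to $(\mathbf S_1+\mathbf S_2)\cdot(\mathbf S_a+\mathbf S_b)$, which annihilates the auxiliary singlet. This gives the universal gate $P(4\pi/3)$ with infidelity $O(\epsilon^4)$.

For general errors, the following three limits apply.

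*The check is necessary.* Suppose that the first-order change of $U_\epsilon(\tau)V_0$ is only a phase for all $\epsilon_{ij}(t)$. Errors concentrated near one time then force $\mathbf S_i\cdot\mathbf S_jV(t)\propto V(t)$ for each active bond. Consequently $HV\propto V$, and the gate is trivial. Every nontrivial gate thus has an unconditioned worst-case infidelity of order $\epsilon^2$. Only the undetected part can be reduced to higher order.

*Order $r$ needs at least $r$ pulses.* Consider $N$ single-bond pulses with area errors $\delta_l$ and target $P_{12}(\gamma)\neq\mathbb 1$. The singlet and triplet eigenvalues $K_S$ and $K_T$ of $K$ are affine in each variable $e^{i\delta_l}-1$. Hence $f=K_S-e^{i\gamma}K_T$ is a polynomial of degree at most $N$ in these variables. If $f=O(\delta^r)$ with $r>N$, it vanishes identically. But errors that switch off all pulses give $K=\mathbb 1$ and $f=1-e^{i\gamma}\neq0$. Therefore $N\ge r$.

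*The single-excitation DFS cannot give this protection.* Consider one excitation on any number of spins, with $H=\sum_{i<j}g_{ij}(t)|i\rangle\langle j|+\mathrm{H.c.}$ and bounded complex couplings. Let the two logical states occupy two different sites. This includes the single-qubit gates of Ref. [4], with any pulse shapes and any number of loops.

Write the rows of $V(t)$ as $v_i=(v_{i0},v_{i1})$. First-order protection requires $g_{ij}v_i^\dagger v_j+\mathrm{H.c.}$ to be a scalar matrix for every active bond. Its determinant is

$$
-|g_{ij}|^2\,|v_{i0}v_{j1}-v_{i1}v_{j0}|^2 .
$$

A Hermitian $2\times2$ scalar matrix has nonnegative determinant, so $v_{i0}v_{j1}=v_{i1}v_{j0}$. With $\mu_i=v_{i0}v_{i1}$, the square of this common value is $\mu_i\mu_j$. The Schrödinger equation then gives

$$
|\dot\mu_i|\le\sum_j|g_{ij}|\,\big(|\mu_i|+|\mu_j|\big). \tag{12}
$$

All $\mu_i$ vanish initially, so they vanish at all times by Grönwall's inequality. The gate is therefore diagonal or antidiagonal. In particular, no Hadamard gate in this setting has first-order protection, even with a leakage check.

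## V. Summary

We have constructed universal holonomic gates from two-body exchange in the DFS of general collective noise, at asymptotically unit rate. Bondwise parallel transport makes arbitrary time-dependent coupling errors detectable at first order. A self-similar composite loop extends this to every order at polynomial cost.

The composite result concerns the accepted gate. Our bound on the rejection probability grows with the sequence length, and it is useful only when $N\delta\ll1$. Finding short composite loops, and closing the gap between the polynomial upper bound and the linear lower bound, remain open.

## Appendix A: Pulse sequences for the splitter and the controlled swap

Exact controlled exchange sequences are known from Ref. [18], and an auxiliary site is used to obtain controlled phases from hopping in Ref. [19]. We need a version in which every area is a multiple of $\pi/4$.

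Take pairs $A=(1,2)$ and $D=(3,4)$. Their total-spin-1 multiplicity space consists of one-flip amplitudes with zero sum. It has the orthonormal basis

$$
e_1=\tfrac12(1,1,-1,-1),\quad e_2=\tfrac12(1,-1,1,-1),\quad e_3=\tfrac12(1,-1,-1,1).
$$

Here $TT_1=e_1$, $ST=(e_2+e_3)/\sqrt2$ and $TS=(e_2-e_3)/\sqrt2$. With $X_{pq}=|e_p\rangle\langle e_q|+\mathrm{H.c.}$, we have

$$
\Pi_{12}-\Pi_{34}=X_{23},\quad \Pi_{13}-\Pi_{24}=X_{13},\quad \Pi_{14}-\Pi_{23}=X_{12}.
$$

All three differences vanish for total spins 0 and 2. The projectors in each difference commute, so each $e^{i\pi X_{pq}/4}$ is a product of allowed pulses.

Conjugating $X_{23}$ by $e^{i\pi X_{13}/2}$ gives $\pm Y_{12}$, and similarly for the other index pairs. Conjugating $Y_{pq}$ by $e^{i\pi X_{pq}/4}$ gives $\pm Z_{pq}$. Finally, $e^{i\pi Y_{23}/4}$ changes the basis to $TT_1,TS,ST$, up to signs. We can therefore apply $e^{\pm i\pi\sigma/4}$, for $\sigma=X,Y,Z$, to any two of these three states while fixing everything else.

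Denote $e^{i\pi\sigma/4}$ on $TS,ST$ by $h_\sigma(A,D)$. It moves a single triplet between the pairs without changing its spin state. The splitter is $h_Y^{\pm1}$.

For $\phi$ a multiple of $\pi/4$, a $Z$ rotation gives the phase $e^{i\phi}$ to $TT_1$ and $e^{-i\phi}$ to $TS$. Multiply it by $e^{i\phi(1-\Pi_{12})}$ and call the result $L(\phi)$. This operator fixes $SS$, $ST$ and $TS$. It multiplies $TT_{0}$ and $TT_2$ by $e^{i\phi}$, and $TT_1$ by $e^{2i\phi}$.

Now add a work pair $C$, initially a singlet, and set

$$
Q_\sigma=h_\sigma(A,C)\,L(\pi)\,h_\sigma(A,C)^{-1}L(\pi),\qquad\sigma=X,Y,
$$

with $L$ acting on $A,D$. At most one of $A,C$ is ever a triplet. If neither is, or if $D$ is a singlet, then $Q_\sigma$ acts as the identity.

Otherwise, the space factors into the position of the triplet, $A$ or $C$, and the joint spin state of that triplet and $D$. The operator $h_\sigma$ acts only on the position. For joint spin 1, $L(\pi)=1$ and $Q_\sigma=1$. For joint spin 0 or 2, $L(\pi)=-Z$, where $Z=1$ denotes position $A$. In that case $Q_\sigma=e^{i\pi\sigma/2}=i\sigma$, so $Q_YQ_X=iZ$.

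Thus $Q_YQ_X$ restores $C$ and gives the phase $i$ precisely to $TT_0$ and $TT_2$. It follows that $L(\pi/2)Q_YQ_X$ is $-1$ on all $TT$ states and $+1$ elsewhere. Multiplying by $e^{i\pi(1-\Pi_{12})}$ leaves a minus sign only on $TS$. This is the swap of spins $3,4$ controlled by the triplet of $A$.

## Appendix B: Universality

We use the theorem of Kempe *et al.* [16]: the Lie algebra $\mathfrak g$ generated by the exchange operators, restricted to the spin-zero subspace of $n$ spins, contains $\mathfrak{su}(d_n)$. Nearest-neighbor generators suffice, because they generate all swaps.

Fix $\gamma\in\{\pi/4,2\pi/3,4\pi/3\}$. On three consecutive spins, the two neighboring gates $P(\gamma)$ fix the spin-$3/2$ sector. On the two-dimensional multiplicity space of spin $1/2$, they are rotations of order 8 or 3 about axes at $120^\circ$.

The only proper closed subgroups of $SO(3)$ with two distinct axes of order at least 3 are the polyhedral groups. These have no rotation of order 8, and the cosines between their threefold axes are $\pm1/3$ or $\pm\sqrt5/3$. Our rotations therefore generate a dense subgroup of $SO(3)$. Taking commutators shows that the closure of the gate group contains $SU(2)$ on this multiplicity space, acting trivially on spin $3/2$.

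Let $\mathfrak g'$ be generated by the corresponding copies of $\mathfrak{su}(2)$ along the chain. It contains each $i(\Pi_{l,l+1}-\Pi_{l+1,l+2})$, so $i\Pi_{12}$ equals $i\Pi_{l,l+1}$ modulo $\mathfrak g'$. Since $\Pi_{l,l+1}$ normalizes the $l$th copy, $\Pi_{12}$ normalizes $\mathfrak g'$. Hence $\mathfrak g=\mathfrak g'+\mathbb R\,i\Pi_{12}$ and $[\mathfrak g,\mathfrak g]\subseteq\mathfrak g'$. The closure of the gate group thus contains $SU(d_n)$ on the logical space.

For efficient circuits, divide the data into blocks of fixed even size and apply the Solovay–Kitaev theorem [20] to pairs of blocks. The overhead is polylogarithmic in the inverse accuracy, and the rate approaches one as the block size grows.

## Appendix C: Error analysis of the nested loops

At level 0, the gate has $\beta=e^{i\delta'}-1$ with $|\delta'|\le\delta$. The source output is within $\delta$ of $|\Theta\rangle$ up to a phase, so $|\eta|\le\delta/\sqrt{1-\delta^2}\le2\delta$. Thus $x_0=2\delta$ is valid.

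Let the loop of Sec. II B contain $M$ pulses, and put $m=M+2$. Let the conditional pair exchange in the source contain $M'$ pulses. Set $C_0=13M'm^2$ and write $x=x_k$. We assume $C_0x\le1$, which implies $mx\le\frac14$ and $x\le\frac1{13}$.

*Gate.* Divide out the nonzero factors $c$ of all components. The accepted operator is then affine in each of $m$ variables: the $M$ gate errors $\beta_l$ and the two errors $\eta$ of the source and sink. Every coefficient has norm at most 1.

The constant term is the ideal gate $G$. The term linear in $\beta_l$ is a scalar multiple of $G$, by Eq. (2). The terms linear in either $\eta$ vanish, because the ideal unitary maps the subspace with the correct auxiliary state onto itself. Therefore

$$
K\propto G\,(1+\lambda+Y),\qquad |\lambda|\le mx,\qquad \|Y\|\le e^{mx}-1-mx\le(mx)^2,
$$

where $\lambda$ is a scalar and $Y$ is invariant. In terms of the singlet and triplet eigenvalues of $Y$, the new error obeys

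$$
|\beta|=\frac{|Y_S-Y_T|}{|1+\lambda+Y_T|}\le3(mx)^2\equiv y .
$$

The denominator is at least $11/16$, so the new factor $c$ is nonzero.

*Source.* Let the two sources and the sink have errors $\eta_1,\eta_2,\eta_3$, and first take the conditional exchange to be ideal. If $AA'$ is in $|\Theta\rangle$, the exchange does nothing, and the sink contributes $1+\eta_2\eta_3$. If $AA'$ is in $|SS\rangle$ and $DD'$ is in $|\Theta\rangle$, a triplet enters $C$ and is rejected. The accepted vector is therefore

$$
(1+\eta_2\eta_3)\,|\Theta\rangle+\eta_1\eta_2\eta_3\,|SS\rangle .
$$

Now restore the $M'$ gate errors, each at most $y$. Since $M'y\le\frac1{16}$, they change this vector by at most $(1+x)^3[(1+y)^{M'}-1]\le2M'y$ in norm. The coefficient of $|\Theta\rangle$ remains larger than $\frac12$ in modulus. The new error satisfies

$$
|\eta|\le2(x^3+2M'y)\le C_0x^2 .
$$

As $y\le C_0x^2$ as well, Eq. (10) follows.

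*Length.* A new gate contains $m$ components of the previous level, and a new source contains $3+M'm$. Each level-0 component has at most two pulses. Level $k$ therefore has at most $2B^k$ pulses, with $B=3+M'm$.
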